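\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\pa}{\partial}

\begin{document}

\title{\bf The General Local Supersymmetric Solution\\ of D=11 Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known classification of supersymmetric geometries of D=11 supergravity leaves an overdetermined system of non-linear equations to be solved. We prove that this system is unobstructed and parametrise all of its local analytic solutions. Up to isometry they correspond one-to-one to 128 arbitrary analytic functions of nine variables and finitely many functions of fewer variables. This holds whether the Killing spinor is timelike or null at the point considered, and so includes points where its type changes. In the timelike case it accounts for every smooth solution. We deduce that any non-zero spinor and any four-form at a point belong to a supersymmetric solution, and that the generic timelike solution has the largest possible supercovariant holonomy, $SL(31,\bR)\ltimes\bR^{31}$. We also show that the Killing vector generically becomes null in codimension seven, and that the everywhere-null class, taken by itself, is obstructed.
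\end{abstract}

\section{Introduction}

A classification of the supersymmetric solutions of a supergravity theory should say both what form they take and which geometries of that form exist. For D=11 supergravity the first question was answered some time ago. Gauntlett and Pakis \cite{GP} showed that a Killing spinor with timelike bilinear $K$ defines an $SU(5)$ structure on a ten-dimensional base, subject to one condition on its intrinsic torsion, and they expressed most of the four-form in terms of the geometry. The case where $K$ is null everywhere was treated in \cite{GGP}. Spinorial geometry later gave a systematic way to derive such conditions and to identify the independent field equations \cite{GiGP,GPR}; see \cite{review} for a review.

The second question is of a different kind. The four-form of \cite{GP} contains first derivatives of the structure, so its Bianchi identity and field equation are an overdetermined second order system. Differentiating such a system can produce new constraints at any order. With many Killing spinors the problem becomes algebraic, and strong constraints do arise \cite{N30,FS,DGS}. With one Killing spinor and no flux, Bryant used Cartan--K\"ahler theory to count the solutions \cite{Br87,Br00}. For example, metrics of $SU(5)$ holonomy depend on two functions of nine variables. There are also results on the Cauchy problem for Lorentzian parallel spinors \cite{BLL}, and for spinors parallel with torsion in four dimensions \cite{Sh}, in which the initial data are subject to constraints. To our knowledge there has been no corresponding local existence theorem or count for D=11 supergravity with general flux. Here we supply both.

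In section 2 we set up the equations and the identities between them. We do not introduce a $G$-structure, so we need not assume that the spinor has constant type. Points where a timelike $K$ becomes null lie outside the local forms of both \cite{GP} and \cite{GGP}. They occur at horizons, and in five dimensions they have been studied in, for example, \cite{PS}.

Section 3 contains the main idea. Any obstruction to solving the equations as a power series is a polynomial solution of the free gravitino equation. We show that every such solution is a supersymmetry variation, up to gauge, and can therefore be removed. The reason is that the supercharge squares to the derivative along $K$, and that this derivative is surjective on polynomial solutions. The argument only needs $K\neq0$.

In section 4 we construct the non-linear solutions and fix the gauge. The outcome, stated in section 4.5, is a bijection between local analytic supersymmetric solutions and a list of unconstrained functions, of which 128 depend on nine variables and none on more. The tools in this step are classical: formal integrability \cite{Gold}, the parametric derivatives of Riquier and Janet (see \cite{Seiler}), and weighted estimates of the kind used in Grauert's division theorem \cite{Grauert}.

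Section 5 gives three applications. First, the field equations place no pointwise restriction on the $SU(5)$ torsion allowed by \cite{GP}. Second, it is known that with one Killing spinor the supercovariant holonomy lies in $SL(31,\bR)\ltimes\bR^{31}$ \cite{Hull,PT}, and it has been computed for branes and waves \cite{BDLW}. We show that the generic timelike solution attains the whole group. Third, we describe the generic locus on which $K$ is null, and show that requiring $K$ to be null everywhere does lead to an obstruction.

Section 6 concludes. Conventions and the convergence proofs are in two appendices.

\section{Killing spinors and the field equations}

\subsection{Identities}

Let $g$ be a Lorentzian metric, $F=dC$ a four-form and $\e$ a commuting Majorana spinor. We follow the conventions of \cite{GP}, and write $\hat\alpha$ for the Clifford action of a form $\alpha$ (see appendix A). The supercovariant derivative is
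\begin{equation}\label{D}
\cD_\mu=\nabla_\mu+\beta_\mu,\qquad
\beta_\mu=\tfrac1{24}\big(3\hat F\Gamma_\mu-\Gamma_\mu\hat F\big),
\end{equation}
and its curvature is $\cR_{\mu\nu}=[\cD_\mu,\cD_\nu]$. Define
\begin{equation}
\psi_\mu=\cD_\mu\e,\qquad M=*\big(d*F+\tfrac12F\wedge F\big),
\end{equation}
and let $E_{\mu\nu}$ be the trace reverse of
\begin{equation}
R_{\mu\nu}-\tfrac1{12}F_{\mu\rho\sigma\tau}F_\nu{}^{\rho\sigma\tau}
+\tfrac1{144}g_{\mu\nu}F_{\lambda\rho\sigma\tau}F^{\lambda\rho\sigma\tau}.
\end{equation}
A supersymmetric solution is a triple $(g,F,\e)$ with $\e\ne0$ and $\psi=E=M=0$. We do not include higher derivative corrections. On a solution the bilinears $K_\mu=\bar\e\Gamma_\mu\e$ and $\Omega_{\mu\nu}=\bar\e\Gamma_{\mu\nu}\e$ satisfy \cite{GP}
\begin{equation}\label{bilinear}
\mathcal L_Kg=0,\qquad d\Omega=i_KF,\qquad \mathcal L_K\Omega=0 .
\end{equation}
For any non-zero spinor, $K$ is non-zero and is timelike or null.

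For arbitrary $(g,C,\e)$ there are three identities,
\begin{align}
\nabla_\mu M^{\mu\nu\rho}&=0,\qquad
\nabla^\mu E_{\mu\nu}=c_1F_{\nu\rho\sigma\tau}M^{\rho\sigma\tau},\label{id1}\\
\Gamma^{\mu\nu\rho}\cD_\nu\psi_\rho&=
\big(c_2E^{\mu\nu}\Gamma_\nu+c_3M^{\mu\nu\rho}\Gamma_{\nu\rho}\big)\e ,\label{id2}
\end{align}
with constants $c_i$ whose values we will not need. Equations \eqref{id1} are the Noether identities for gauge transformations and diffeomorphisms. Equation \eqref{id2} is the formula for $\Gamma^\nu\cR_{\mu\nu}$ in appendix B of \cite{GP}, with $dF=0$, rewritten using
$\Gamma^{\mu\nu\rho}\cR_{\nu\rho}=\Gamma^\mu\Gamma^{\nu\rho}\cR_{\nu\rho}-2\Gamma_\rho\cR^{\mu\rho}$.
That formula is a property of the connection, so it holds for any spinor.

\subsection{Expansion about a point}

Let $V=\bR^{10,1}$ and let $S=\bR^{32}$ be its spinor module. Fix any non-zero $\e_0\in S$, with vector bilinear $K_0$. By a \emph{marked solution} we mean the germ of a supersymmetric solution at a point $p$, together with a spin frame at $p$ in which $\e(p)=\e_0$. Two marked solutions are equivalent if a local isometry identifies their four-forms, spinors and frames.

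Choose co-ordinates centred at $p$ whose axes agree there with the frame. Near $p$ there is a unique orthonormal coframe $e^\mu=dx^\mu+h^\mu{}_\nu dx^\nu$ with $h_{\mu\nu}$ symmetric and $h(0)=0$. In this frame write $\e=\e_0+s$, and choose $C$ with $C(0)=0$. The unknown is then a function
\begin{equation}
u=(h,C,s),\qquad u(0)=0,
\end{equation}
with $66+165+32=263$ components $u^A$. Let $\Phi(u)=(\psi,E,M)$, in frame components. From the definitions,
\begin{equation}\label{shape}
\psi=f_1(u)\,\pa u,\qquad (E,M)=f_2(u)\,\pa^2u+f_3(u)(\pa u,\pa u),
\end{equation}
where the $f_i$ are analytic near $u=0$. The linearisation of $\Phi$ at $u=0$ is
\begin{equation}\label{L}
Lu=\big(\pa s+Q_{\e_0}(h,C),\ \sE h,\ \sM C\big).
\end{equation}
Here $\sE$ and $\sM$ are the linearised Einstein and Maxwell operators on flat space, and for a constant spinor $\lambda$,
\begin{equation}\label{Q}
Q_\lambda(h,C)_\mu=\big(-\tfrac12\pa_\nu h_{\rho\mu}\Gamma^{\nu\rho}+\beta_\mu(dC)\big)\lambda .
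\end{equation}

Let $u_n$ be the part of the Taylor series of $u$ of degree $n$. Let $\Phi_n$ consist of the part of $\psi$ of degree $n-1$ and the parts of $E$ and $M$ of degree $n-2$. By \eqref{shape},
\begin{equation}\label{recursion}
\Phi_n=Lu_n+N_n(u_1,\dots,u_{n-1}),
\end{equation}
where $N_n$ is a polynomial map and $N_1=0$.

Suppose that $\Phi_j=0$ for all $j<n$. In the lowest order terms of \eqref{id1} and \eqref{id2} we can then replace the covariant derivatives by $\pa$ and $\e$ by $\e_0$, and drop the term $FM$. So $\Phi_n$ satisfies
\begin{equation}\label{compat}
\begin{gathered}
\pa_\mu E^{\mu\nu}=0,\qquad \pa_\mu M^{\mu\nu\rho}=0,\\
(\sR\psi)^\mu=\big(c_2E^{\mu\nu}\Gamma_\nu+c_3M^{\mu\nu\rho}\Gamma_{\nu\rho}\big)\e_0 ,
\end{gathered}
\end{equation}
where $(\sR\psi)^\mu=\Gamma^{\mu\nu\rho}\pa_\nu\psi_\rho$ is the Rarita--Schwinger operator. Taking $u=u_n$ shows that everything in the image of $L$ satisfies \eqref{compat}. To solve \eqref{recursion} at every order we need the converse.

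\section{The linearised theory}

\subsection{Free fields}

Consider the three complexes of constant coefficient operators
\begin{equation}\label{complexes}
\begin{aligned}
&\mathrm{Sym}^2V\xrightarrow{\ \sE\ }\mathrm{Sym}^2V\to V\to0,\\
&\Lambda^3V\xrightarrow{\ \sM\ }\Lambda^3V\to\Lambda^2V\to V\to\bR\to0,\\
&V\otimes S\xrightarrow{\ \sR\ }V\otimes S\to S\to0,
\end{aligned}
\end{equation}
where every unlabelled arrow is a divergence. We claim that they are exact at every term after the first. This is true on polynomials, and it is also true on polynomials annihilated by $\pa_K\equiv K_0^\mu\pa_\mu$.

We use the criterion of Buchsbaum and Eisenbud \cite{BE}. Let $0\to P_m\to\dots\to P_0$ be a complex of finitely generated free modules over a polynomial ring, with maps $\varphi_j:P_j\to P_{j-1}$. It is exact at $P_1,\dots,P_m$ if, for each $j\geq1$, the generic ranks of $\varphi_j$ and $\varphi_{j+1}$ add up to the rank of $P_j$, and the complex variety on which the rank of $\varphi_j$ drops has codimension at least $j$.

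Replace $\pa$ by a complex covector $k$. In the first case $k$ ranges over $\bC^{11}$, and in the second over the hyperplane $k\cdot K_0=0$. In both cases $k^2$ is not identically zero, even if $K_0$ is null. For $k^2\neq0$ the kernels of $\sE(k)$, $\sM(k)$ and $\sR(k)$ are the pure gauge fields, of dimensions 11, 45 and 32. Their ranks are therefore 55, 120 and 320, which are the dimensions of the spaces of conserved sources. The sequences of divergences are exact, and of constant rank, for every $k\ne0$. So the ranks add up, the first map drops rank in codimension at least one, and the others drop rank in codimension at least ten. The criterion shows that the transposed complexes are exact. Polynomials in $x$ form the graded dual of the ring of polynomials in $k$, and those annihilated by $\pa_K$ form the graded dual of its quotient by $k\cdot K_0$. Dualising in each degree proves the claim.

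We will use the following consequence. For a polynomial $\psi$,
\begin{equation}\label{integrate}
\sR\psi=0\quad\Longrightarrow\quad\psi=\pa_K\chi\ \text{ for a polynomial $\chi$ with }\sR\chi=0 .
\end{equation}
To see this, choose any polynomial $\chi_1$ with $\pa_K\chi_1=\psi$. Then $\sR\chi_1$ is conserved and is annihilated by $\pa_K$. It therefore equals $\sR\chi_2$ for a polynomial with $\pa_K\chi_2=0$, and we take $\chi=\chi_1-\chi_2$.

\subsection{Supersymmetry and the absence of obstructions}

We now use the supersymmetry algebra of Cremmer, Julia and Scherk \cite{CJS}, linearised about flat space. For a constant parameter $\lambda$ the variation of the gravitino is \eqref{Q}. The variation of $(h,C)$ produced by a gravitino $\chi$ is
\begin{equation}
A_\lambda\chi=\big(2\bar\lambda\Gamma_{(\mu}\chi_{\nu)},\ -6\bar\lambda\Gamma_{[\mu\nu}\chi_{\rho]}\big).
\end{equation}
Invariance of the action implies that $Q_\lambda$ and $A_\lambda$ take solutions of the free field equations to solutions. Closure of the algebra says that, on such solutions,
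\begin{equation}\label{algebra}
\begin{aligned}
Q_\lambda A_\lambda\chi&=(\bar\lambda\Gamma^\nu\lambda)\,\pa_\nu\chi+\pa\zeta,\\
A_\lambda Q_\lambda(h,C)&=(\bar\lambda\Gamma^\nu\lambda)\,\pa_\nu(h,C)+\text{pure gauge},
\end{aligned}
\end{equation}
where the spinor $\zeta$ is a linear combination of the components of $\chi$.

Let $(\psi,E,M)$ be any polynomial solution of \eqref{compat}. By section 3.1 there are polynomials $h,C$ with $\sE h=E$ and $\sM C=M$. Subtracting $L(h,C,0)$, which also satisfies \eqref{compat}, leaves a triple $(\psi',0,0)$ with $\sR\psi'=0$. Write $\psi'=\pa_K\chi$ as in \eqref{integrate}. Then \eqref{algebra} gives
\begin{equation}
L\big(A_{\e_0}\chi,\,-\zeta\big)=(\pa_K\chi,0,0)=(\psi',0,0).
\end{equation}
All the operators are homogeneous, so this can be done in each degree separately. We have shown that \emph{a polynomial triple lies in the image of $L$ if and only if it satisfies \eqref{compat}.}

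\subsection{Counting}

Let $\cZ$ be the space of polynomial solutions of $Lu=0$, and $\cZ_n$ its part of degree $n$. Set $p_n=\binom{n+10}{10}$ for $n\ge0$ and $p_n=0$ for $n<0$. By exactness of \eqref{complexes}, the numbers of free bosonic solutions of degree $n$ and of free gravitino solutions of degree $n-1$ are
\begin{equation}
\begin{aligned}
b_n&=231p_n-231p_{n-2}+66p_{n-3}-11p_{n-4}+p_{n-5},\\
b'_n&=352p_{n-1}-352p_{n-2}+32p_{n-3}.
\end{aligned}
\end{equation}
Section 3.2 shows that $\pa s+Q_{\e_0}(h,C)$ ranges over all free gravitino solutions when $(h,C)$ ranges over the free bosonic solutions and $s$ is arbitrary. Hence $\dim\cZ_n=b_n+32p_n-b'_n$.

Let $\cP\subset\cZ$ be spanned by the constants and the pure gauge polynomials
\begin{equation}\label{gauge}
v=\big(\pa_{(\mu}\xi_{\nu)},\ B,\ \tfrac14\pa_\mu\xi_\nu\Gamma^{\mu\nu}\e_0\big),\qquad dB=0 .
\end{equation}
In degrees $n\geq1$, $v$ determines both $B$ and $\xi$, since its first entry $h$ satisfies
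\begin{equation}\label{christoffel}
\pa_\lambda\pa_\mu\xi_\nu=\pa_\lambda h_{\mu\nu}+\pa_\mu h_{\lambda\nu}-\pa_\nu h_{\lambda\mu}.
\end{equation}
The Poincar\'e lemma then gives $\dim\cP_n=11p_{n+1}+(55p_{n+1}-11p_{n+2}+p_{n+3})$.

It follows that, for $n\ge1$, the number $d_n=\dim\cZ_n-\dim\cP_n$ is the coefficient of $z^n$ in
\[
\frac{-z^{-3}+11z^{-2}-66z^{-1}+263-352z+121z^2+34z^3-11z^4+z^5}{(1-z)^{11}} .
\]
The numerator has a double zero at $z=1$, and the fraction reduces to
\begin{equation}\label{series}
\frac{-z^{-3}+9z^{-2}-47z^{-1}+160+15z-9z^2+z^3}{(1-z)^{9}} .
\end{equation}
The new numerator equals 128 at $z=1$, so
\begin{equation}\label{growth}
d_n=128\,\frac{n^8}{8!}+O(n^7),\qquad d_1=330,\quad d_2=2739,\quad d_3=12310 .
\end{equation}
The first two values have a simple meaning. A four-form has 330 components. Also $2739=1144+3003-1408$ counts the Weyl tensor and the on-shell part of $\nabla F$, less the components of an on-shell gravitino field strength, which is where $\cR_{\mu\nu}\e$ takes its values.

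\section{The general local solution}

\subsection{The free data}

Order the Taylor coefficients $\pa^\alpha u^A(0)$ lexicographically by $(\alpha_0,\dots,\alpha_{10},A)$. Let $\cX$ be $\cZ$ or $\cP$, and let $\cX^\perp$ be the module of scalar-valued constant coefficient operators which annihilate it. The space $\cX$ is graded and closed under differentiation. The elements of $\cX^\perp$ of order $n$ are therefore exactly the linear relations among Taylor coefficients that hold on $\cX_n$. Note that $\cZ^\perp$ is generated by the components of $L$.

Call a coefficient \emph{$\cX$-free} if it is not the leading term of such a relation. By Gaussian elimination, the $\cX$-free coefficients of order $n$ are linear co-ordinates on $\cX_n$. Since $\cP\subset\cZ$, every $\cP$-free coefficient is $\cZ$-free. We call a coefficient \emph{essential} if it is $\cZ$-free but not $\cP$-free. There are $d_n$ of these in each order $n\geq1$, and none in order zero.

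The essential coefficients assemble into finitely many functions. Each of the two modules has a finite Gr\"obner basis, that is, a finite set of elements whose leading terms give all leading terms by differentiation. Let $m$ exceed every exponent in the two bases. Whether $\pa^\alpha u^A(0)$ is essential then depends only on $A$ and the numbers $\min(\alpha_\mu,m)$. This divides the essential coefficients into finitely many classes. Within a class, $r$ of the exponents take all values $\geq m$ and the others are fixed. A convergent series supported on the class is thus a fixed monomial times an arbitrary analytic function of $r$ variables.

A class with $r\geq1$ contributes asymptotically $n^{r-1}/(r-1)!$ to $d_n$. By \eqref{growth}, no class has $r>9$ and exactly 128 have $r=9$.

\subsection{Existence}

Prescribe all $\cZ$-free coefficients of positive order. Suppose that $u_1,\dots,u_{n-1}$ have been found with $\Phi_j=0$ for $j<n$. Applying section 2.2 to $u_1+\dots+u_{n-1}$ shows that $N_n$ satisfies \eqref{compat}. By section 3.2, the equation
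\begin{equation}\label{step}
Lu_n=-N_n(u_1,\dots,u_{n-1})
\end{equation}
can be solved. Its solutions form an affine space over $\cZ_n$, so exactly one has the prescribed coefficients. This gives a unique formal solution, in which $u_n$ is a polynomial function of the prescribed coefficients of order at most $n$.

We prove in appendix B that $u$ converges whenever the series formed from the prescribed coefficients converges. In particular we may set all but finitely many of them to zero. Hence \emph{any $u_1,\dots,u_n$ with $\Phi_1=\dots=\Phi_n=0$ are the first terms of an analytic solution.}

\subsection{Fixing the gauge}

Two analytic functions $u$ and $u'$ describe equivalent marked solutions precisely when they are related as follows. One changes co-ordinates by $x\to x+\xi(x)$ with $\xi=O(x^2)$, applies the Lorentz transformation which makes the coframe symmetric again, and adds to $C$ a closed form $B$ with $B(0)=0$. Here $\xi$ is analytic, because an isometry between analytic metrics is analytic.

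Apart from the term $B$, the value $u'(x)$ is an analytic function of $u(x+\xi)$ and $\pa\xi$. For a given $u$ we can therefore write
\begin{equation}\label{transform}
u'=v+\Theta(x+\xi,\pa\xi),
\end{equation}
with $v$ as in \eqref{gauge}. The function $\Theta$ is analytic, and it has no constant term and no term linear in $\pa\xi$ alone. So its contribution in degree $n$ involves only $v_1,\dots,v_{n-1}$.

Say that $u'$ is in \emph{normal form} if its $\cP$-free coefficients vanish. These coefficients are co-ordinates on $\cP_n$, so the requirement determines $v_1,v_2,\dots$ in turn, uniquely. Appendix B shows that $v$ converges. Each equivalence class therefore contains exactly one analytic $u$ in normal form. By section 4.2 this $u$ is determined by its essential coefficients, and any convergent choice of them occurs.

\subsection{Smooth timelike solutions}

When $K_0$ is timelike, analyticity is automatic. We adapt the argument of \cite{MzH} for stationary vacuum metrics.

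Given a smooth solution, take co-ordinates $(t,x^m)$ with $K=\pa_t$. The matrix $g^{mn}$ is positive definite, so the wave operator is elliptic on $t$-independent tensors. We can therefore find local harmonic co-ordinates of the form $t+f^0(x)$, $f^m(x)$.

By \eqref{bilinear}, $F-dt\wedge d\Omega$ is closed and annihilated by $i_K$. It follows that $F$ has a $t$-independent potential $C$. Solve the elliptic equation $(d\delta+\delta d)\theta=C$ locally for a $t$-independent three-form $\theta$, and replace $C$ by the co-closed potential $\delta d\theta$.

In this gauge the field equations form an analytic system for $(g,C)$ in ten variables. Its principal symbol is triangular, with diagonal entries proportional to $g^{mn}k_mk_n$, so it is elliptic. Smooth solutions of analytic elliptic systems are analytic \cite{Morrey}. Finally $\e$ is analytic, because it is parallel for an analytic connection.

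\subsection{Summary}

We have proved the following theorem.

\medskip
\noindent\emph{Let $\e_0$ be any non-zero Majorana spinor. The essential coefficients of the normal form give a bijection between equivalence classes of analytic marked solutions of D=11 supergravity and lists consisting of 128 arbitrary germs of analytic functions of nine variables and a fixed finite collection of arbitrary germs in fewer variables, including constants. The Taylor coefficients of the solution of order $n$ are polynomials in the data of order at most $n$. The number of new parameters at order $n\ge1$ is the coefficient of $z^n$ in \eqref{series}. If $\e_0$ is timelike, every smooth marked solution is equivalent to one of these.}
\medskip

The list of functions depends on the ordering chosen in section 4.1. The numbers $d_n$, and hence the numbers 128 and nine, do not.

\section{Properties of the general solution}

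\subsection{The four-form and the intrinsic torsion at a point}

Let $F_0$ be any constant four-form. The linear function
\begin{equation}
u_1=\big(0,\ \tfrac14 i_xF_0,\ -x^\mu\beta_\mu(F_0)\e_0\big)
\end{equation}
satisfies $Lu_1=0$, and so extends to a solution by section 4.2. Thus \emph{every pair $(\e_0,F_0)$ with $\e_0\neq0$ is the value at a point of an analytic supersymmetric solution.}

In the timelike case the metric of \cite{GP} is $-\Delta^2(dt+\omega)^2+\Delta^{-1}g_{10}$, where $g_{10}$ has an $SU(5)$ structure with torsion classes $W_1,\dots,W_5$, and $W_5=-12\,d\log\Delta$. Once $\Delta$ and the structure are fixed at $p$, the formula of \cite{GP} gives $F(p)$ as a linear function of the values of
\begin{equation}\label{torsion}
W_1,\ W_2,\ W_3,\ W_4,\ W_5,\ d\omega,\ F_{75}.
\end{equation}
These have $20+80+90+10+10+45+75=330$ components. Every $F(p)$ occurs, so the linear function is onto and hence bijective. Therefore \emph{the quantities \eqref{torsion} take arbitrary and independent values at a point of a solution of all the field equations.}

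\subsection{Supercovariant holonomy}

Take $\e_0$ to be timelike. The connection $\cD$ is traceless, so the local holonomy algebra of a marked solution lies in \cite{Hull,PT}
\begin{equation}
\mathfrak h=\{X\in\mathfrak{sl}(32,\bR):X\e_0=0\}\cong\mathfrak{sl}(31,\bR)\ltimes\bR^{31}.
\end{equation}
We will show that it is generically equal to $\mathfrak h$, starting with the linearised theory.

By a \emph{wave} we mean a complex solution $u_0e^{k\cdot x}$ of $Lu=0$, with $k\neq0$ and $k^2=k\cdot K_0=0$. Its linearised curvature has the form $r_{\mu\nu}e^{k\cdot x}$, where
\begin{equation}\label{r}
r_{\mu\nu}\lambda\,e^{k\cdot x}=2k_{[\mu}Q_\lambda(h,C)_{\nu]} .
\end{equation}
This is gauge invariant, so we may take $h$ and $C$ transverse to $k$. Up to terms proportional to $k_\mu$, each term of \eqref{Q} then contains a factor $\hat k$ which can be moved to either end. Hence
\begin{equation}\label{kr}
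\hat k\,r_{\mu\nu}=r_{\mu\nu}\,\hat k=0 .
\end{equation}
Let $\mathfrak g\subset\mathfrak h_\bC$ be the Lie algebra generated by the matrices $r_{\mu\nu}$ of all waves.

Choose complex co-ordinates $z^1,\dots,z^5$ orthogonal to $K_0$ and adapted to the $SU(5)$ which fixes $\e_0$. Then $S_\bC=\Lambda^0\oplus\dots\oplus\Lambda^5$ is a Fock space, on which $dz^j$ and $d\bar z^j$ act as multiples of $a_j^\dagger$ and $a_j$. Put $S_0=\Lambda^0\oplus\Lambda^5$, which contains $\e_0$, and $S_1=\Lambda^1\oplus\dots\oplus\Lambda^4$. We use three families of waves.

The first has $k=dz^i$, $h=d\bar z^j\otimes d\bar z^j\,e^{k\cdot x}$ with $i\ne j$, and $C=s=0$. Its curvature is proportional to $a_i^\dagger a_j$. So $\mathfrak g$ contains $\mathfrak{sl}(5,\bC)$.

The second has $k=dz^1$, $C=dz^2\wedge d\bar z^3\wedge d\bar z^4\,e^{k\cdot x}$ and $h=s=0$. Here $\hat F\propto a_1^\dagger a_2^\dagger a_3a_4$, which vanishes except on $\Lambda^2\oplus\Lambda^3$. Thus $\beta_\mu S_0=0$ and this is indeed a wave. By \eqref{r}, $\mathfrak g$ contains $3\hat F\hat l-\hat l\hat F$ for every $l$ orthogonal to $k$. Up to non-zero factors these operators act as follows:
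\begin{equation}\label{moves}
\begin{array}{ll}
\hat l=a_5^\dagger:& |34\rangle\to|125\rangle,\\
\hat l=a_5:& |345\rangle\to|12\rangle,\\
\hat l=a_3^\dagger:& |4\rangle\to|12\rangle,\qquad |345\rangle\to|1235\rangle,\\
\hat l=a_2:& |34\rangle\to|1\rangle,\qquad |2345\rangle\to|125\rangle .
\end{array}
\end{equation}
They connect $\Lambda^1,\dots,\Lambda^4$ in both directions, and the first has rank one.

The third family consists of all waves with $k=dz^1+d\bar z^2$. For this momentum,
\begin{equation}\label{transverse}
S_0\cap\ker\hat k=0,\qquad \hat kS_\bC+S_1=S_\bC .
\end{equation}
Let $\cH_B$ and $\cH_F$ be the spaces of free bosonic and gravitino solutions proportional to $e^{k\cdot x}$, modulo gauge. Let $q_\lambda$ act as $Q_\lambda$ on $\cH_B$ and as $A_\lambda$ on $\cH_F$. By \eqref{algebra}, $q_\lambda^2=\bar\lambda\hat k\lambda$. This is the usual Clifford algebra of a massless multiplet; the quadratic form has rank 16 and radical $\ker\hat k$. Since $q_{\e_0}^2=0$, each $w\in q_{\e_0}\cH_F$ can be completed by a suitable $s$ to a wave. For that wave, $r_{\mu\nu}\lambda$ is the field strength of the gravitino $q_\lambda w$. We need two facts.

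\emph{(i) If $\lambda\in S_0$ is not a multiple of $\e_0$, then $r_{\mu\nu}\lambda\neq0$ for some wave in this family.} Choose a complement of $\ker\hat k$ containing $S_0$. The commutators of the corresponding operators $q$ represent $\mathfrak{so}(16,\bC)$ on $\cH_F$. The commutator of an orthonormal pair is invertible, so the representation is non-trivial. As the algebra is simple, it is faithful and traceless. Thus $q_\lambda q_{\e_0}$ is a scalar plus a non-zero traceless operator on $\cH_F$, and cannot vanish.

\emph{(ii) The images of the $r_{\mu\nu}$ in this family span $\hat kS_\bC$.} Choose $\lambda_1,\lambda_2$ with $\{q_{\lambda_1},q_{\e_0}\}=1$, $\{q_{\lambda_2},q_{\e_0}\}=0$ and $q_{\lambda_2}^2=1$. Any $\chi\in\cH_F$ can be written
\[
\chi=q_{\lambda_1}q_{\e_0}\chi-q_{\lambda_2}q_{\e_0}\big(q_{\lambda_2}q_{\lambda_1}\chi\big).
\]
So the field strength of every $\chi$ takes values in the span of these images. Apply this to $\chi_\mu=l_\mu\,\hat k\hat l\lambda\,e^{k\cdot x}$, with $\lambda$ arbitrary and $l$ null and orthogonal to $k$. Such $l$ span $k^\perp$, which contains non-null vectors. Hence the spinors $\hat k\hat l\lambda$ span $\hat kS_\bC$. The reverse inclusion follows from \eqref{kr}.

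Now let $W\subset S_\bC$ be a $\mathfrak g$-invariant subspace not contained in $\bC\e_0$. The $\mathfrak{sl}(5,\bC)$ modules $\Lambda^1,\dots,\Lambda^4$ are irreducible and inequivalent, so $W$ is the sum of some of them and a subspace of $S_0$. It cannot lie in $S_0$, by (i), \eqref{kr} and \eqref{transverse}. It therefore contains $S_1$, by \eqref{moves}. For waves of the third family, \eqref{kr} and \eqref{transverse} give $r_{\mu\nu}S_\bC=r_{\mu\nu}S_1\subset W$. Then (ii) and \eqref{transverse} give $W=S_\bC$.

In particular $\mathfrak g$ acts irreducibly on $S_\bC/\bC\e_0$, and its image contains an element of rank one. An irreducible complex linear Lie algebra with such an element is $\mathfrak{sl}$ or $\mathfrak{sp}$, possibly extended by the scalars \cite{GQS}. Here the dimension 31 is odd and the action is traceless, so the image is $\mathfrak{sl}(31,\bC)$. The kernel is a submodule of the irreducible module $\bC^{31}\subset\mathfrak h_\bC$. If it were zero, $\mathfrak g$ would be simple and $\bC\e_0$ would have an invariant complement, which we have just excluded. Hence $\mathfrak g=\mathfrak h_\bC$.

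We return to the non-linear theory. Choose generators $X_2,\dots,X_N$ of $\mathfrak h$, each the real part of a matrix $r_{\mu\nu}$ of some wave. For the wave giving $X_n$, choose an index $\rho$ with $k_\rho\neq0$ and put
\[
w_n=\mathrm{Re}\,\frac{u_0\,(k\cdot x)^n}{n!\,k_\rho^{\,n-2}} .
\]
Since $L$ is homogeneous, $w_n\in\cZ_n$. Applying $\pa_\rho^{n-2}$ to the $\mu\nu$ component of its linearised curvature gives $X_n$.

For an exact solution, the matrix $Y_n=(\mathrm{ad}\,\cD_\rho)^{n-2}\cR_{\mu\nu}$ at $p$ belongs to the holonomy algebra. It equals the same linear expression in $u_n$, plus a polynomial in $u_1,\dots,u_{n-1}$. At step $n$ of \eqref{step} we may add $t_nw_n$ to $u_n$. Taking $t_n$ large makes $Y_n/t_n$ as close to $X_n$ as we wish, without changing the earlier $Y_j$. Generating $\mathfrak h$ is an open condition, so we obtain an analytic solution for which $Y_2,\dots,Y_N$ generate $\mathfrak h$.

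The condition that the curvature and its first $N-2$ derivatives at $p$ generate $\mathfrak h$ is gauge invariant. It is ensured by the non-vanishing of a determinant which is polynomial in finitely many essential coefficients, and which our example shows can be chosen non-zero. We conclude that \emph{for timelike $\e_0$, and for free data outside the zero set of one non-zero polynomial, the local holonomy group of $\cD$ is $SL(31,\bR)\ltimes\bR^{31}$.} These solutions preserve exactly $1/32$ of the supersymmetry, even locally.

\subsection{The null locus}

Now take $\e_0$ to be null. We use the null frame of appendix A, in which $\e=(a,b)\in\bR^{16}\oplus\bR^{16}$ and $\e_0=(\eta,0)$. By \eqref{Kcomponents},
\begin{equation}
K^2=-4|a|^2|\phi|^2,
\end{equation}
where $\phi$ is the part of $b$ orthogonal to the nine vectors $\gamma_Ia$. So the null locus is the zero set of a section $\phi$ of a bundle of rank seven.

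By the Killing spinor equation, $d\phi(p)$ is a linear function of $F(p)$. For $i,j,k=1,\dots,8$, the vectors $\gamma_{ij}\eta$ are orthogonal to all the $\gamma_I\eta$. Hence \eqref{bilinear} gives, at $p$,
\begin{equation}
F_{-ijk}=6\,\bar\e\Gamma_{[ij}\nabla_{k]}\e=6\,\langle\eta,\gamma_{[ij}\pa_{k]}\phi\rangle .
\end{equation}
The 56 components on the left are arbitrary, by section 5.1. The $8\times7$ matrix $\pa_k\phi$ also has 56 components, so it is arbitrary too, and generically it has rank seven. Therefore \emph{for $F(p)$ outside a proper algebraic subset, $K$ is null on a smooth four-dimensional submanifold through $p$ and is timelike elsewhere near $p$.}

Finally, we show that the existence result of section 4.2 has no analogue within the class where $K$ is null everywhere. For that class, \cite{GGP} gives an adapted frame with $K=e^+$ and a $Spin(7)$ structure on the directions $e^i$. The only algebraic conditions on the four-form found there are
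\begin{equation}\label{nullF}
F_{-ijk}=0,\qquad F_{-ij9}\in\Lambda^2_{21}\cong\mathfrak{spin}(7).
\end{equation}
Equation (3.6) of \cite{GGP} takes the form
\begin{equation}
dK=\tfrac12F_{-ij9}\,e^i\wedge e^j+e^+\wedge\kappa .
\end{equation}

Suppose that $F(p)=e^-\wedge e^9\wedge\alpha+F'$, with $\alpha\in\Lambda^2_{21}$ and $F'\in\Lambda^4_{35}$. This satisfies \eqref{nullF} and has $\kappa(p)=0$. By equations (3.11), (3.18) and (3.28) of \cite{GGP}, the matrix $de^l(e_9,e_i)$ at $p$ is the sum of an element of $\mathfrak{spin}(7)$ and a symmetric traceless matrix $T$, and $F'\mapsto T$ is a linear bijection. The derivative of $F_{-ij9}$ along $e_9$ lies in $\Lambda^2_{21}$. The $9ij$ component of $d(dK)=0$ therefore requires
\begin{equation}\label{obstruction}
T\alpha+\alpha T\in\Lambda^2_{21}.
\end{equation}

This cannot hold for all $T$ and $\alpha$, since the symmetric traceless matrices generate $\mathfrak{sl}(8,\bR)$, which acts irreducibly on $\Lambda^2\bR^8$. So \emph{the everywhere-null class is subject to a non-trivial quadratic condition on $F$, in addition to \eqref{nullF}.} A four-form which violates \eqref{obstruction} still belongs to an analytic supersymmetric solution, by section 5.1. On that solution $K$ is timelike on a dense open set.

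\section{Conclusion}

We have shown that the field equations of D=11 supergravity, together with the equation for one Killing spinor, have no obstructions at any order. Their local analytic solutions are parametrised by 128 functions of nine variables and finitely many functions of fewer variables. In the timelike case this describes all local solutions of the equations left open in \cite{GP}. The same description holds at points where the spinor changes type. The generic timelike solution has the largest holonomy compatible with a Killing spinor.

The free data are specified by two Gr\"obner bases, which we have not written out, and the solution is given by a convergent recursion rather than in closed form. It would be useful to find a geometric choice of the 128 functions. We have not treated smooth non-analytic solutions near a null point, or any global question.

Section 3 uses only the free field equations and the fact that the supercharge squares to a non-zero translation. We therefore expect the method to apply to other supergravity theories, although we have not proved this here. With several Killing spinors, the single supercharge is replaced by a supertranslation algebra, and the results of \cite{N30} show that strong constraints must eventually appear. It would be interesting to find the smallest number of spinors for which they do.

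\appendix

\section{Conventions}

The signature is $(-,+,\dots,+)$ and the gamma matrices are real, with $\{\Gamma_\mu,\Gamma_\nu\}=2g_{\mu\nu}$. For a $p$-form we set $\hat\alpha=\frac1{p!}\alpha_{\mu_1\dots\mu_p}\Gamma^{\mu_1\dots\mu_p}$. Then \eqref{D} is equivalent to
\begin{equation}
\beta_\mu=\tfrac1{288}\big(\Gamma_\mu{}^{\nu_1\nu_2\nu_3\nu_4}-8\delta_\mu^{\nu_1}\Gamma^{\nu_2\nu_3\nu_4}\big)F_{\nu_1\nu_2\nu_3\nu_4}.
\end{equation}
The pairing $\bar\lambda\lambda'$ is antisymmetric, and it is extended bilinearly to complex spinors.

In section 5.3 the metric is $2e^+e^-+e^Ie^I$ with $I=1,\dots,9$. Let $\gamma_I$ be real symmetric $16\times16$ gamma matrices. We take
\begin{equation}
\Gamma^I(a,b)=(\gamma_Ia,-\gamma_Ib),\quad \Gamma^+(a,b)=(2b,0),\quad \Gamma^-(a,b)=(0,a),
\end{equation}
and the pairing of $(a,b)$ with $(a',b')$ is $\langle a,b'\rangle-\langle b,a'\rangle$. The vector bilinear of $(a,b)$ is
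\begin{equation}\label{Kcomponents}
K^-=|a|^2,\qquad K^+=-2|b|^2,\qquad K^I=-2\langle a,\gamma_Ib\rangle .
\end{equation}
Note that $\langle\gamma_Ia,\gamma_Ja\rangle=\delta_{IJ}|a|^2$. For a null spinor the frame can be chosen so that $\e_0=(\eta,0)$, with $|\eta|=1$ and $\gamma_9\eta=\eta$.

\section{Convergence}

Throughout this appendix $c$ denotes a constant independent of $n$, which may change from line to line.

\subsection{Linear estimates}

Take homogeneous Gr\"obner bases of $\cZ^\perp$ and $\cP^\perp$, with elements
\begin{equation}
G=\pa^\alpha u^A+\sum c_{\gamma,A'}\,\pa^\gamma u^{A'},
\end{equation}
where the sum runs over lower terms with $|\gamma|=|\alpha|$. We can choose positive weights $\rho_\mu$ and $\sigma_A$ such that, for each of these finitely many elements,
\begin{equation}\label{weights}
\sum|c_{\gamma,A'}|\,\rho^\gamma\sigma_{A'}\le\tfrac12\,\rho^\alpha\sigma_A .
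\end{equation}
Indeed, put $\sigma_A=t^A$ and $\rho_\mu=t^{\,\ell^{11-\mu}}$. For large $\ell$, the leading term of each $G$ carries a strictly higher power of $t$ than the other terms. We then take $t$ large.

For a power series $f$ define
\begin{equation}
|f|_n=\max_{|\alpha|=n}\frac{|\pa^\alpha f(0)|}{\rho^\alpha},
\qquad\text{and set}\qquad |u|_n=\max_A\frac{|u^A|_n}{\sigma_A}.
\end{equation}
Let $|u|^\cX_n$ be the same maximum taken over the $\cX$-free coefficients only. Let $\|(\psi,E,M)\|_n$ be the largest of $|\psi|_{n-1}$, $|E|_{n-2}$ and $|M|_{n-2}$, over all components.

A coefficient of order $n$ which is not $\cX$-free is the leading term of $\pa^\delta G$ for some basis element $G$. By \eqref{weights}, its weighted size is at most $\frac12|u|_n+c\,|Gu|_{|\delta|}$. If $\cX=\cZ$, then $G$ is a fixed homogeneous combination of derivatives of components of $L$, so $|Gu|_{|\delta|}\le c\|Lu\|_n$. If $\cX=\cP$ and we apply $G$ to $v\in\cP$, then $Gv=0$. It follows that
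\begin{equation}\label{estimates}
|u|_n\le|u|_n^\cZ+c\,\|Lu\|_n\quad\text{for all }u,\qquad
|v|_n=|v|_n^\cP\quad\text{for }v\in\cP .
\end{equation}

\subsection{Majorants}

For a series $y(\tau)$ with non-negative coefficients, write $f\ll y$ if $|f|_n\le y^{(n)}(0)$ for all $n$. This says that $f(x)$ is majorised by $y(\sum_\mu\rho_\mu x^\mu)$. The relation is therefore preserved by sums, products and substitution into power series, and it implies $\pa_\mu f\ll\rho_\mu y'$. Between series in $\tau$, the symbol $\ll$ means inequality of coefficients.

We use the following standard fact. Let $P(\tau,y)$ be convergent with non-negative coefficients and $P(0,0)=\pa_yP(0,0)=0$. Then
\begin{equation}\label{majorant}
y(0)=0\ \text{ and }\ y\ll P(\tau,y)\quad\Longrightarrow\quad y\text{ converges}.
\end{equation}
Indeed, the implicit function theorem gives a convergent $Y$ with $Y=P(\tau,Y)$ and $Y(0)=0$. The coefficient of $\tau^n$ in $P(\tau,y)$ involves only lower coefficients of $y$, so $y\ll Y$ by induction.

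Let $u$ be the formal solution of section 4.2, and set
\begin{equation}
y=\sum_{n\geq1}|u|_n\frac{\tau^n}{n!},\qquad y_0=\sum_{n\ge1}|u|^\cZ_n\frac{\tau^n}{n!}.
\end{equation}
If the prescribed data converge, so does $y_0$, by Cauchy's estimates. By \eqref{shape}, the components of $Lu=Lu-\Phi(u)$ are
\[
\big(f_1(0)-f_1(u)\big)\pa u,\qquad \big(f_2(0)-f_2(u)\big)\pa^2u-f_3(u)(\pa u,\pa u).
\]
Let $H(y)=\nu y^2/(1-\nu y)$ with $\nu$ sufficiently large. These two expressions are majorised respectively by
\[
H'(y)y'=(H\circ y)',\qquad H'(y)y''+H''(y)y'^2=(H\circ y)'' .
\]
Hence $\|Lu\|_n\le(H\circ y)^{(n)}(0)$, and \eqref{estimates} gives $y\ll y_0+cH(y)$. By \eqref{majorant}, $y$ converges and so does $u$.

For the gauge transformation of section 4.3, set instead $y=\sum_{n\ge1}|v|_n\tau^n/n!$. Equations \eqref{gauge} and \eqref{christoffel} give $B\ll cy$, $\pa\xi\ll cy$ and $\xi\ll c\tau y$. The $\cP$-free coefficients of \eqref{transform} vanish, so \eqref{estimates} gives $|v|_n\le|\Theta(x+\xi,\pa\xi)|_n$. Therefore
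\begin{equation}
y\ll\tilde\Theta\big(c\tau(1+y),\,cy\big),
\end{equation}
where $\tilde\Theta$ is a convergent majorant of $\Theta$ in two variables. We can choose it, like $\Theta$, to have no constant term and no term linear in its second argument alone. Then \eqref{majorant} applies, and $\xi$ and $B$ converge.

\begin{thebibliography}{99}

\bibitem{GP} J.~P.~Gauntlett and S.~Pakis, ``The geometry of D=11 Killing spinors,'' JHEP {\bf 04} (2003) 039, hep-th/0212008.

\bibitem{GGP} J.~P.~Gauntlett, J.~B.~Gutowski and S.~Pakis, ``The geometry of D=11 null Killing spinors,'' JHEP {\bf 12} (2003) 049, hep-th/0311112.

\bibitem{GiGP} J.~Gillard, U.~Gran and G.~Papadopoulos, ``The spinorial geometry of supersymmetric backgrounds,'' hep-th/0410155.

\bibitem{GPR} U.~Gran, G.~Papadopoulos and D.~Roest, ``Systematics of M-theory spinorial geometry,'' hep-th/0503046.

\bibitem{review} U.~Gran, J.~Gutowski and G.~Papadopoulos, ``Classification, geometry and applications of supersymmetric backgrounds,'' Phys.\ Rept.\ {\bf 794} (2019) 1, arXiv:1808.07879.

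\bibitem{N30} U.~Gran, J.~Gutowski and G.~Papadopoulos, ``M-theory backgrounds with 30 Killing spinors are maximally supersymmetric,'' arXiv:1001.1103.

\bibitem{FS} J.~Figueroa-O'Farrill and A.~Santi, ``On the algebraic structure of Killing superalgebras,'' arXiv:1608.05915.

\bibitem{DGS} E.~Di Bella, W.~A.~de Graaf and A.~Santi, ``Some rigidity results for supergravity backgrounds in 11 dimensions,'' arXiv:2603.19923.

\bibitem{Br87} R.~L.~Bryant, ``Metrics with exceptional holonomy,'' Ann.\ Math.\ {\bf 126} (1987) 525.

\bibitem{Br00} R.~L.~Bryant, ``Pseudo-Riemannian metrics with parallel spinor fields and vanishing Ricci tensor,'' math/0004073.

\bibitem{BLL} H.~Baum, T.~Leistner and A.~Lischewski, ``Cauchy problems for Lorentzian manifolds with special holonomy,'' arXiv:1411.3059.

\bibitem{Sh} C.~S.~Shahbazi, ``The Cauchy problem for skew-torsion-parallel spinors with applications to supergravity,'' arXiv:2611.17319.

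\bibitem{PS} G.~Pasini and C.~S.~Shahbazi, ``Five-dimensional null \& time-like supersymmetric geometries,'' arXiv:1512.02211.

\bibitem{Gold} H.~Goldschmidt, ``Integrability criteria for systems of nonlinear partial differential equations,'' J.\ Diff.\ Geom.\ {\bf 1} (1967) 269.

\bibitem{Seiler} W.~M.~Seiler, {\it Involution}, Springer (2010).

\bibitem{Grauert} H.~Grauert, ``\"Uber die Deformation isolierter Singularit\"aten analytischer Mengen,'' Invent.\ Math.\ {\bf 15} (1972) 171.

\bibitem{Hull} C.~M.~Hull, ``Holonomy and symmetry in M-theory,'' hep-th/0305039.

\bibitem{PT} G.~Papadopoulos and D.~Tsimpis, ``The holonomy of the supercovariant connection and Killing spinors,'' hep-th/0306117.

\bibitem{BDLW} A.~Batrachenko, M.~J.~Duff, J.~T.~Liu and W.~Y.~Wen, ``Generalized holonomy of M-theory vacua,'' hep-th/0312165.

\bibitem{BE} D.~A.~Buchsbaum and D.~Eisenbud, ``What makes a complex exact?,'' J.\ Algebra {\bf 25} (1973) 259.

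\bibitem{CJS} E.~Cremmer, B.~Julia and J.~Scherk, ``Supergravity theory in eleven dimensions,'' Phys.\ Lett.\ B {\bf 76} (1978) 409.

\bibitem{MzH} H.~M\"uller zum Hagen, ``On the analyticity of stationary vacuum solutions of Einstein's equation,'' Proc.\ Camb.\ Phil.\ Soc.\ {\bf 68} (1970) 199.

\bibitem{Morrey} C.~B.~Morrey, ``On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I,'' Amer.\ J.\ Math.\ {\bf 80} (1958) 198.

\bibitem{GQS} V.~Guillemin, D.~Quillen and S.~Sternberg, ``The classification of the irreducible complex algebras of infinite type,'' J.\ Analyse Math.\ {\bf 18} (1967) 107.

\end{thebibliography}

\end{document}
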